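\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opE}{\mathfrak{E}}
\newcommand{\opH}{\mathfrak{H}}
\newcommand{\opD}{\mathfrak{D}}
\newcommand{\opX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator{\ini}{in}

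\begin{document}
\title{Higher order difference operators for spin $q$-Whittaker polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov, Mucciconi, and Petrov found a first order $q$-difference operator
which is diagonal in the spin $q$-Whittaker polynomials, and left open the
existence of higher order ones. We show that for nonzero spin every such
operator is a polynomial in theirs. More generally, we determine the algebra
of $q$-difference eigenoperators of the inhomogeneous spin $q$-Whittaker
polynomials for all admissible parameters. We also construct a replacement for
the missing operators: for each row $\lambda_k$ we give two explicit
$q$-difference operators whose ratio has eigenvalue $q^{-\lambda_k}$.
If shifts of the parameters are allowed, we obtain a full commuting family
deforming the $t=0$ Macdonald operators.
\end{abstract}

\maketitle
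\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Macdonald polynomials in $n$ variables are joint eigenfunctions of $n$ commuting
$q$-difference operators \cite[Chapter VI]{Mac}. These operators characterize the
polynomials, and they turn Cauchy identities into moment formulas for random Young
diagrams \cite{BC}. Integrable vertex models provide deformations of two special
cases of the Macdonald polynomials, namely, the spin Hall-Littlewood (sHL) functions
\cite{Bor} and the spin $q$-Whittaker (sqW) polynomials $\F_\lambda$ \cite{BW}.
Bufetov, Mucciconi, and Petrov \cite[Theorems 1.1 and 1.2]{BMP} proved that both
families satisfy difference equations. For the sqW polynomials they obtained a single
operator $\opE$, with eigenvalue $q^{-\lambda_1}$, and stated the existence of higher
order eigenoperators as an open problem.

Mucciconi and Petrov \cite{MP} then introduced a modified family having two
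eigenoperators, with eigenvalues $q^{-\lambda_1}$ and $q^{\lambda_n}$. They observed
that the natural higher order candidates, which are conjugates of the $q$-Whittaker
operators, are not diagonal. Borodin and Korotkikh \cite{BK} defined inhomogeneous sqW
polynomials, and Korotkikh \cite{Kor} characterized them by vanishing conditions.
Mucciconi \cite{Muc} extended the two eigenrelations of \cite{MP} to the inhomogeneous
case and proved orthogonality, noting that these eigenrelations see only the first and
the last row of $\lambda$. See also \cite{GK} for recent Littlewood identities.
To our knowledge, \cite{Muc} contains the strongest eigenrelations available so far.

In this paper we settle the problem of \cite{BMP}. The results are as follows.
\begin{itemize}
\item For every $k=1,\ldots,n$ we find a $q$-difference equation for $\F_\lambda$ in
which the spectral parameter is $q^{-\lambda_k}$. For $k=1$ it is the eigenrelation of
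\cite{BMP}. For $k\ge2$ it is a generalized eigenvalue equation, with a difference
operator on each side.
\item We construct $n$ commuting operators with eigenvalues
$q^{-\lambda_1-\dots-\lambda_k}$. They shift the inhomogeneity parameters together with
the variables.
\item We classify all $q$-difference eigenoperators at fixed parameters. In particular,
for nonzero spin the operators of \cite{BMP} and \cite{MP} generate all eigenoperators
of the respective families. Thus, the two-sided equations above cannot be replaced by
ordinary eigenrelations.
\item By duality, we get an equation for the sHL functions for each column of the Young
diagram. The eigenrelations of \cite{BMP} involve only the first column.
\end{itemize}

\subsection{Difference equations for all rows}

Throughout the paper $q\in\C$ is nonzero and is not a root of unity. The polynomials
$\F_\lambda(x\mid a,b)$ (Definition~\ref{def:sqW}) are symmetric in
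$x=(x_1,\ldots,x_n)$, are labeled by Young diagrams with at most $n$ rows, and depend on
$a,b\in\C^n$. Their denominators do not vanish when
\begin{equation}\label{eq:adm}
a_lb_j\notin\{1,q^{-1},q^{-2},\ldots\}\qquad\text{for all }1\le j\le l\le n,
\end{equation}
and we call such parameters \emph{admissible}. The polynomials of \cite{BW}, \cite{BMP}
correspond to $a_l=b_l=-s$ for all $l$. Those of \cite{MP} are obtained from this choice
by changing $a_n$ to $0$.

Let $S_i$ be the operator replacing $x_i$ by $x_i/q$. It is convenient to add a frozen
variable $x_0=0$, with $S_0=Id$. For $1\le k\le n$ set
\begin{equation*}
\alpha_k(z)=\prod_{l=k}^n(z-a_l),\qquad \beta_k(z)=\prod_{l=1}^{k-1}(1-b_lz/q),
\end{equation*}
and define
\begin{align}
\label{eq:H}
\opH_k&:=\sum_{\substack{I\sqcup J=\{1,\ldots,n\}\\|J|=k-1}}
\frac{\prod_{j\in J}\alpha_k(x_j)\prod_{i\in I}\beta_k(x_i)}
{\prod_{j\in J,\,i\in I}(x_j-x_i)}\,\prod_{j\in J}S_j,\\
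\label{eq:E}
\opE_k&:=\sum_{\substack{I\sqcup J=\{0,1,\ldots,n\}\\|J|=k}}
\frac{\prod_{j\in J}\alpha_k(x_j)\prod_{i\in I}\beta_k(x_i)}
{\prod_{j\in J,\,i\in I}(x_j-x_i)}\,\prod_{j\in J}S_j.
\end{align}
We have $\opH_1=Id$, and for $a_l=b_l=-s$ the operator $\opE_1$ is that of \cite{BMP}:
\begin{equation}\label{eq:BMP}
\opE=\sum_{j=1}^n\Bigl(1+\frac{s}{x_j}\Bigr)^n\prod_{i\ne j}\frac{x_j}{x_j-x_i}\,S_j
+\frac{(-s)^n}{x_1\cdots x_n}\,Id.
\end{equation}
For $a=b=0$, $\opE_k$ is the $k$-th Macdonald operator at $t=0$ with inverse shifts.

\begin{theorem}[Theorem~\ref{thm:contig} and Corollary~\ref{cor:pencil} in the text]
\label{thm:intro1}
For all admissible $(a,b)$, all $\lambda$, and $k=1,\ldots,n$ we have
\begin{equation}\label{eq:pencil}
\opE_k\,\F_\lambda=q^{-\lambda_k}\,\opH_k\,\F_\lambda .
\end{equation}
If $a_lb_j\ne q$ for all $j<l$, then these $n$ equations determine $\F_\lambda$ among
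symmetric polynomials up to a scalar. Moreover, in this case both sides of
\eqref{eq:pencil} are equal to
\begin{equation*}
q^{-\lambda_1-\dots-\lambda_k}\prod_{j<k\le l}(1-a_lb_j/q)\cdot
\F_\lambda\bigl(x\mid\tau_k(a,b)\bigr),
\end{equation*}
where $\tau_k$ replaces $(a_j,b_j)$ by $(qa_j,b_j/q)$ for all $j<k$.
\end{theorem}

The shift $\tau_k$ destroys homogeneity of the parameters. So even for the polynomials
of \cite{BMP}, our proof of \eqref{eq:pencil} passes through the inhomogeneous family.

\subsection{Classification of eigenoperators}

A \emph{$q$-difference operator} is a finite sum
$\sum_{\kappa\in\Z^n}c_\kappa(x)S_1^{\kappa_1}\cdots S_n^{\kappa_n}$ with rational
coefficients. We call it an \emph{eigenoperator} if all the $\F_\lambda(x\mid a,b)$,
for the given $n,a,b$, are its eigenfunctions. Nothing is assumed about its order or its
eigenvalues. The answer to the question of \cite{BMP} is negative:

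\begin{theorem}[Corollary~\ref{cor:hom} and Proposition~\ref{prop:dil} in the text]
\label{thm:intro2}
Let $a_l=b_l=-s$ for all $l$, where $s\ne0$ and $s^2\notin\{1,q^{-1},\ldots\}$. For every
$n\ge1$, the eigenoperators are exactly the polynomials in the operator $\opE$
\eqref{eq:BMP}. This remains true if one allows shifts $x_i\mapsto t_ix_i$ by arbitrary
nonzero complex numbers.
\end{theorem}

For general parameters, call an index $k<n$ \emph{active} if $(a_k,b_k)\ne(0,0)$, and
call $n$ active if $a_n\ne0$. If no index is active, the $\F_\lambda$ are the classical
$q$-Whittaker polynomials. Otherwise, let $k_-$ and $k_+$ be the smallest and the
largest active index. Put $\opD_k:=(S_1\cdots S_n)^{-1}\opH_k$.

\begin{theorem}[Theorem~\ref{thm:class} in the text]\label{thm:intro3}
Let $(a,b)$ be admissible, with at least one active index. The eigenoperators form a
polynomial algebra with the $n-(k_+-k_-)$ free generators
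$\opE_1,\ldots,\opE_{k_-}$ and $\opD_{k_++1},\ldots,\opD_n$.
\end{theorem}

The generators are the operators from Theorem~\ref{thm:intro1} for which the shift of
the parameters disappears.

\begin{remark}
There is a precedent for this picture. Okounkov \cite{Oko} showed that the $BC_n$
interpolation polynomials are not joint eigenfunctions of rational difference operators,
while Rains \cite{Rai} found difference equations for them which also shift a parameter.
Our proof of Theorem~\ref{thm:intro1} follows the method of \cite{KS} and \cite{Rai}:
we check that an operator respects a filtration and a set of vanishing conditions.
For the sqW polynomials both structures are due to Korotkikh \cite{Kor}.
The comparison of leading terms in the proof of Theorem~\ref{thm:intro3} goes back to
the theory of commuting differential operators \cite{BCh}.
\end{remark}

\subsection{Notation}

We write $(z;q)_m=\prod_{i=0}^{m-1}(1-zq^i)$ and $[i,j]=\{i,\ldots,j\}$. The set of
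Young diagrams with at most $n$ rows is $\Y_n$. For a diagram $\lambda$, we denote by
$\lambda'$ its transpose, by $\ell(\lambda)$ its number of rows, and put
$d_i(\lambda)=\lambda_i-\lambda_{i+1}$. The space of symmetric polynomials in
$x_1,\ldots,x_n$ is $\Lambda$, and $e_1,\ldots,e_n$ is the standard basis of $\Z^n$.
We call $(a,b)$ \emph{generic} if all $a_i,b_i$ are nonzero and none of the numbers
$a_ib_j$, $a_i/a_j$ ($i\ne j$), $b_i/b_j$ ($i\ne j$) lies in $q^{\Z}$. Generic parameters
are dense, admissible, and preserved by $\tau_k^{\pm1}$.

\subsection{Outline}

Section~\ref{sec:functions} collects the properties of the sqW polynomials that we need.
Theorem~\ref{thm:intro1} is proven in Section~\ref{sec:operators}, and
Theorems~\ref{thm:intro2} and~\ref{thm:intro3} in Section~\ref{sec:class}.
Section~\ref{sec:sHL} treats the sHL functions.

\section{Spin $q$-Whittaker and spin Hall-Littlewood functions}\label{sec:functions}

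In this section we recall the two families of functions, in the normalization of
\cite{Muc}. From the literature we take only their symmetry and the dual Cauchy identity.

\subsection{Definitions and the dual Cauchy identity}

For $\lambda\in\Y_n$ and $\mu\in\Y_{n-1}$ we write $\mu\prec\lambda$ if
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$.

\begin{definition}[\cite{BK}]\label{def:sqW}
For $\mu\prec\lambda$, with $\mu_n=\lambda_{n+1}=0$, set
\begin{equation}\label{eq:skew}
\F_{\lambda/\mu}(z\mid a,b)=z^{|\lambda|-|\mu|}\prod_{r=1}^n
\frac{(a_r/z;q)_{\lambda_r-\mu_r}\,(b_rz;q)_{\mu_r-\lambda_{r+1}}\,(q;q)_{d_r(\lambda)}}
{(q;q)_{\lambda_r-\mu_r}\,(q;q)_{\mu_r-\lambda_{r+1}}\,(a_rb_r;q)_{d_r(\lambda)}}.
\end{equation}
Starting from $\F_\varnothing=1$ for $n=0$, define the \emph{sqW polynomials} by
\begin{equation}\label{eq:branch}
\F_\lambda(x\mid a,b)=\sum_{\mu\prec\lambda}
\F_\mu(x_1,\ldots,x_{n-1}\mid (a_2,\ldots,a_n),(b_1,\ldots,b_{n-1}))\,
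\F_{\lambda/\mu}(x_n\mid a,b).
\end{equation}
\end{definition}

It is immediate that $\F_\lambda$ does not depend on $b_n$ when $a_n=0$, and that
\begin{equation}\label{eq:scale}
\F_\lambda(qx\mid qa,b/q)=q^{|\lambda|}\,\F_\lambda(x\mid a,b).
\end{equation}

For a diagram $\mu$ with $\ell(\mu)\le m$ and $\mu_1\le n$, the \emph{sHL function} is
\begin{equation}\label{eq:sHL}
\mathsf F_\mu(u_1,\ldots,u_m)=\frac{(1-q)^m}{(q;q)_{m-\ell(\mu)}}
\prod_{r=1}^n\frac{(a_rb_r;q)_{d_r(\mu')}}{(q;q)_{d_r(\mu')}}
\sum_{\sigma\in\mathfrak S_m}\sigma\biggl\{\prod_{i<j}\frac{u_i-qu_j}{u_i-u_j}
\prod_{i=1}^m\phi_{\mu_i}(u_i)\biggr\},
\end{equation}
where $\sigma$ permutes the $u_i$'s, $\phi_0=1$, and
$\phi_r(u)=\frac{-u}{1-a_ru}\prod_{j=1}^{r-1}\frac{b_j-u}{1-a_ju}$ for $r\ge1$.
For $a_l=b_l=-s$ this is the stable sHL function of \cite{BMP}, up to a constant factor
and the change $u_i\mapsto-u_i$.

\begin{proposition}[\cite{BK}; see also {\cite[Section 2]{Muc}}]\label{prop:cauchy}
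The polynomials $\F_\lambda$ are symmetric in $x$, and for every $m\ge0$ we have
\begin{equation}\label{eq:cauchy}
\prod_{i=1}^n\prod_{j=1}^m\frac{1-u_jx_i}{1-u_ja_i}
=\sum_{\lambda\in\Y_n\colon\lambda_1\le m}\F_\lambda(x\mid a,b)\,
\mathsf F_{\lambda'}(u_1,\ldots,u_m).
\end{equation}
\end{proposition}

Both statements are identities of rational functions of $q,a,b$, so they hold for all
admissible parameters. The next lemma appears in \cite{Muc} for $|q|,|a_i|,|b_i|<1$.

\begin{lemma}\label{lem:basis}
For admissible $(a,b)$, the polynomials $\F_\lambda$, $\lambda\in\Y_n$, form a basis of
$\Lambda$.
\end{lemma}
\begin{proof}
As the $u_j$'s vary, the left-hand side of \eqref{eq:cauchy} spans the space of
polynomials of degree at most $m$ in the $n$ elementary symmetric polynomials.
Its dimension is $\binom{n+m}{m}$, which is also the number of terms on the right.
Hence the $\F_\lambda$ with $\lambda_1\le m$ form a basis of this space. Now let $m$ grow.
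\end{proof}

\subsection{Two triangularity properties}

For $\nu,\mu\in\Y_n$ put
\begin{equation*}
G_\nu(x\mid b)=\prod_{i=1}^n\prod_{l=1}^n(b_lx_i;q)_{d_l(\nu)},\qquad
\mathbf x_a(\mu)=\bigl(a_1q^{d_1(\mu)},\ldots,a_nq^{d_n(\mu)}\bigr).
\end{equation*}
The following two lemmas are essentially contained in \cite{Kor}. We prove them in the
form in which they will be used. A \emph{string} is a sequence
$v,qv,\ldots,q^{d-1}v$, $d\ge0$.

\begin{lemma}\label{lem:span}
For generic $(a,b)$ and $\lambda\in\Y_n$, the families
$\{G_\nu\colon\nu\subseteq\lambda\}$ and $\{\F_\nu\colon\nu\subseteq\lambda\}$ have the
same linear span.
\end{lemma}
\begin{proof}
Fix $\nu$, take $m=\nu_1$, and let $u_1,\ldots,u_m$ be the union of the strings starting
at $b_l$ of lengths $d_l(\nu)$, $l\in[1,n]$. The left-hand side of \eqref{eq:cauchy}
becomes a nonzero multiple of $G_\nu$.

Consider a nonzero summand of $\mathsf F_{\rho'}$ in \eqref{eq:sHL}. Give the variable
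placed in position $i$ the label $\rho'_i$. The factors $u_i-qu_j$ force each element $v$
of a string to be placed before $qv$, so the labels weakly decrease along every string.
Since $\phi_r(b_l)=0$ for $r>l$, all labels in the $l$-th string are at most $l$.
Counting the labels which are at least $r$, we get
$\rho_r\le\sum_{l\ge r}d_l(\nu)=\nu_r$. Thus $\rho\subseteq\nu$.

If $\rho=\nu$, all labels in the $l$-th string must be equal to $l$. This leaves one
summand, and it is nonzero by genericity. Therefore,
$G_\nu=\sum_{\rho\subseteq\nu}c_\rho\F_\rho$ with $c_\nu\ne0$, and we can invert this
triangular system.
\end{proof}

\begin{lemma}\label{lem:vanish}
For generic $(a,b)$ we have $\F_\lambda(\mathbf x_a(\mu)\mid a,b)=0$ unless
$\lambda\subseteq\mu$. At $x=\mathbf x_a(\lambda)$ the value is
\begin{equation}\label{eq:N}
N_\lambda(a,b)=\prod_{j=1}^nx_j^{\lambda_j}\prod_{1\le j\le l\le n}
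\frac{(a_l/x_j;q)_{d_l(\lambda)}}{(a_lb_j;q)_{d_l(\lambda)}}\ne0.
\end{equation}
\end{lemma}
\begin{proof}
Iterating \eqref{eq:branch}, write $\F_\lambda$ as a sum over sequences
$\varnothing=\lambda^{(0)}\prec\dots\prec\lambda^{(n)}=\lambda$. The step
$\lambda^{(p-1)}\prec\lambda^{(p)}$ has the parameters $(a_j,\ldots,a_n)$ and
$(b_1,\ldots,b_p)$, where $j=n+1-p$. By symmetry, we may assign the variable
$a_jq^{d_j(\mu)}$ to this step. Then the factor with $r=1$ in \eqref{eq:skew} vanishes
unless $\lambda_1^{(p)}-\lambda_1^{(p-1)}\le d_j(\mu)$. So for a nonzero term and all $j$,
\begin{equation*}
\lambda_j\le\lambda_1^{(n+1-j)}\le d_j(\mu)+\dots+d_n(\mu)=\mu_j .
\end{equation*}
If $\mu=\lambda$, these are equalities, and interlacing gives
$\lambda_{n-p+r}\le\lambda_r^{(p)}\le\lambda_1^{(p-r+1)}=\lambda_{n-p+r}$.
Only the sequence $\lambda^{(p)}=(\lambda_j,\ldots,\lambda_n)$ survives. Its $p$-th step
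has the weight
$x_j^{\lambda_j}\prod_{l=j}^n(a_l/x_j;q)_{d_l(\lambda)}/(a_lb_{l-j+1};q)_{d_l(\lambda)}$,
and the product of these weights is \eqref{eq:N}.
\end{proof}

\section{Difference operators}\label{sec:operators}

In this section we compute the action of $\opH_k$ and $\opE_k$ on the sqW polynomials.
We fix $k\in[1,n]$ and write
\begin{equation*}
(\tilde a,\tilde b)=\tau_k(a,b),\qquad Z_k=\prod_{j<k\le l}(1-a_lb_j/q).
\end{equation*}
If $(a,b)$ is admissible and $Z_k\ne0$, then $(\tilde a,\tilde b)$ is admissible, too.

\subsection{Contiguity relations}

\begin{theorem}\label{thm:contig}
Let $(a,b)$ be admissible and $Z_k\ne0$. For all $\lambda\in\Y_n$ we have
\begin{align}
\label{eq:contigH}
\opH_k\,\F_\lambda(x\mid a,b)&=Z_k\,q^{-\lambda_1-\dots-\lambda_{k-1}}\,
\F_\lambda(x\mid\tilde a,\tilde b),\\
\label{eq:contigE}
\opE_k\,\F_\lambda(x\mid a,b)&=Z_k\,q^{-\lambda_1-\dots-\lambda_{k}}\,
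\F_\lambda(x\mid\tilde a,\tilde b).
\end{align}
\end{theorem}

The proof requires three lemmas. The first one is a variant of the Exchange Lemma of
\cite{KSV}, and a degenerate relative of the Kajihara--Noumi duality \cite{KN}.

\begin{lemma}\label{lem:exchange}
Let $X,V\subset\C$ be finite sets, $0\le p\le\min(|X|,|V|)$, and $D=|X|+|V|-2p$. For a
polynomial $P$ of degree at most $D$, put $P^*(v)=v^DP(1/v)$. Then
\begin{equation}\label{eq:exchange}
\sum_{\substack{J\subseteq X\\|J|=p}}
\frac{\prod_{z\in J}P(z)\prod_{y\in X\setminus J,\,v\in V}(1-vy)}
{\prod_{z\in J,\,y\in X\setminus J}(z-y)}
=\sum_{\substack{K\subseteq V\\|K|=p}}
\frac{\prod_{v\in K}P^*(v)\prod_{w\in V\setminus K,\,z\in X}(1-wz)}
{\prod_{v\in K,\,w\in V\setminus K}(v-w)} .
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may assume that $v\ne0$ and $vz\ne1$ for all $v\in V$, $z\in X$. Set
\begin{equation*}
r_z=\frac{P(z)}{\prod_{y\in X\setminus\{z\}}(z-y)\prod_{v\in V}(1-vz)},\qquad
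r_v^*=\frac{P^*(v)}{\prod_{w\in V\setminus\{v\}}(v-w)\prod_{z\in X}(1-vz)}.
\end{equation*}
For $0\le j\le2p-2$, the function
$\zeta^jP(\zeta)\prod_{z\in X}(\zeta-z)^{-1}\prod_{v\in V}(1-v\zeta)^{-1}$ is
$O(\zeta^{-2})$ at infinity. Its residues sum to zero, which means that
\begin{equation*}
h_j:=\sum_{z\in X}r_zz^j=\sum_{v\in V}r_v^*\,v^{2p-2-j}.
\end{equation*}
Compute $\det[h_{i+j}]_{i,j=0}^{p-1}$ by the Cauchy--Binet formula from each of the two
expressions, reversing the order of rows and columns in the second one. With $\Delta$
the Vandermonde determinant, we get
\begin{equation*}
\sum_{|J|=p}\Delta(J)^2\prod_{z\in J}r_z=\sum_{|K|=p}\Delta(K)^2\prod_{v\in K}r^*_v.
\end{equation*}
Multiplying by $(-1)^{\binom p2}\prod_{z\in X,\,v\in V}(1-vz)$ yields \eqref{eq:exchange}.
\end{proof}

\begin{lemma}\label{lem:kernel}
For a finite set $U$ let $\Omega_U(x)=\prod_{u\in U}\prod_{i=1}^n(1-ux_i)$. Assume that
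the numbers $u\in U$ and $\tilde b_1,\ldots,\tilde b_{k-1}$ are distinct and nonzero.
Put $V=U\cup\{\tilde b_1,\ldots,\tilde b_{k-1}\}$ if $\opX=\opH_k$, and
$V=U\cup\{0,\tilde b_1,\ldots,\tilde b_{k-1}\}$ if $\opX=\opE_k$. Then
\begin{equation}\label{eq:kernel}
\opX\,\Omega_U=\sum_{\substack{K\subseteq V\\|K|=|V|-|U|}}\ \prod_{v\in K}
\frac{\prod_{l=k}^n(1-a_lv)\prod_{u\in U}(v-u/q)}{\prod_{w\in V\setminus K}(v-w)}\
\Omega_{V\setminus K}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:exchange} with $P(z)=\alpha_k(z)\prod_{u\in U}(1-uz/q)$.
For $\opH_k$ take $X=\{x_1,\ldots,x_n\}$ and $p=k-1$. For $\opE_k$ take
$X=\{0,x_1,\ldots,x_n\}$ and $p=k$. In both cases $D=n-k+1+|U|$, and the two sides of
\eqref{eq:exchange} are the two sides of \eqref{eq:kernel}.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\nu\in\Y_n$ and $M\subseteq[1,n]$, $|M|\ge k-1$. Suppose that the numbers
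$d_i(\nu)+\mathbf 1_{i<k}-\mathbf 1_{i\in M}$ are nonnegative, and let $\nu^M\in\Y_n$ be
the diagram having them as its differences $d_i$. Then $\nu^M\subseteq\nu$, with equality
only for $M=[1,k-1]$.
\end{lemma}
\begin{proof}
We have $\nu^M_i-\nu_i=\max(k-i,0)-|M\cap[i,n]|\le0$, because
$|M\cap[i,n]|\ge|M|-(i-1)\ge k-i$. The claim about equality is clear from the differences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contig}]
By continuity it suffices to take generic $(a,b)$. Let $\opX$ be $\opH_k$ or $\opE_k$,
and $\Phi=\opX\,\F_\lambda(x\mid a,b)$. Write
$\tilde\F_\nu=\F_\nu(x\mid\tilde a,\tilde b)$.

\smallskip\noindent\textbf{Step 1.}
We show that $\Phi$ is a linear combination of the $\tilde\F_\nu$ with
$\nu\subseteq\lambda$. We have $G_\nu(x\mid b)=\Omega_U$, where $U$ is the union of the
strings starting at $b_l$ of lengths $d_l(\nu)$. The nonzero elements of the set $V$ in
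Lemma~\ref{lem:kernel} form strings starting at $\tilde b_l$ of lengths
$d_l(\nu)+\mathbf 1_{l<k}$. If $v$ belongs to one of these strings and is not its last
element, then $qv\in U$, so the terms of \eqref{eq:kernel} with $v\in K$ vanish.
In each remaining term, $K\setminus\{0\}$ consists of the last elements of the strings
with indices in some set $M$, $|M|\ge k-1$. Then
$\Omega_{V\setminus K}=G_{\nu^M}(x\mid\tilde b)$. The claim now follows from
Lemmas~\ref{lem:order} and~\ref{lem:span}.

\smallskip\noindent\textbf{Step 2.}
Let us evaluate $\Phi$ at $x=\mathbf x_{\tilde a}(\mu)$, where $\mu\subseteq\lambda$.
The coordinates of this point are distinct and nonzero, so the coefficients of $\opX$
are finite there. Consider the term indexed by $J$, and put $M=J\setminus\{0\}$. The
shifted point has the coordinates
\begin{equation*}
a_i\,q^{d_i(\mu)+\mathbf 1_{i<k}-\mathbf 1_{i\in M}},\qquad i\in[1,n].
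\end{equation*}
If the $i$-th exponent is negative, then $i\ge k$, $i\in J$, and $x_i=a_i$. In this case
the term vanishes because $\alpha_k(a_i)=0$. Otherwise the shifted point is
$\mathbf x_a(\mu^M)$. By Lemmas~\ref{lem:vanish} and~\ref{lem:order}, the term vanishes
unless $\mu=\lambda$ and $M=[1,k-1]$.

In particular, $\Phi(\mathbf x_{\tilde a}(\mu))=0$ for $\mu\subsetneq\lambda$.
Write $\Phi=\sum_{\nu\subseteq\lambda}c_\nu\tilde\F_\nu$. If $\nu$ is minimal with
$c_\nu\ne0$, then $\Phi(\mathbf x_{\tilde a}(\nu))=c_\nu N_\nu(\tilde a,\tilde b)\ne0$,
which forces $\nu=\lambda$. Hence $\Phi=c_\lambda\tilde\F_\lambda$.

\smallskip\noindent\textbf{Step 3.}
It remains to find $c_\lambda$. Let $x=\mathbf x_{\tilde a}(\lambda)$. For $\opX=\opH_k$,
the only contribution to $\Phi(x)$ comes from $J=[1,k-1]$, so
\begin{equation*}
c_\lambda=\frac{N_\lambda(a,b)}{N_\lambda(\tilde a,\tilde b)}
\prod_{j<k\le l}\frac{(x_j-a_l)(1-b_jx_l/q)}{x_j-x_l}.
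\end{equation*}
In the second product in \eqref{eq:N}, only the factors with $j<k\le l$ are changed by
$\tau_k$. Using $x_l=a_lq^{d_l(\lambda)}$ for $l\ge k$, we find
\begin{align*}
\frac{N_\lambda(a,b)}{N_\lambda(\tilde a,\tilde b)}
&=q^{-\lambda_1-\dots-\lambda_{k-1}}\prod_{j<k\le l}
\frac{(qa_l/x_j;q)_{d_l(\lambda)}}{(a_l/x_j;q)_{d_l(\lambda)}}\,
\frac{(a_lb_j/q;q)_{d_l(\lambda)}}{(a_lb_j;q)_{d_l(\lambda)}}\\
&=q^{-\lambda_1-\dots-\lambda_{k-1}}\prod_{j<k\le l}
\frac{x_j-x_l}{x_j-a_l}\,\frac{1-a_lb_j/q}{1-b_jx_l/q}.
\end{align*}
This proves \eqref{eq:contigH}. For $\opX=\opE_k$ the only contribution comes from
$J=[0,k-1]$, whose coefficient contains the additional factor
$\alpha_k(0)/\prod_{l\ge k}(-x_l)=\prod_{l\ge k}a_l/x_l=q^{-\lambda_k}$.
This proves \eqref{eq:contigE}.
\end{proof}

\subsection{Eigenrelations}

For admissible $(a,b)$, Lemma~\ref{lem:basis} allows us to define commuting linear
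operators $Y_1,\ldots,Y_n$ on $\Lambda$ by
\begin{equation*}
Y_k\,\F_\lambda=q^{-\lambda_k}\,\F_\lambda .
\end{equation*}
Let $\hat\opH_k,\hat\opE_k$ denote the operators \eqref{eq:H}, \eqref{eq:E} taken with
the parameters $\tau_k^{-1}(a,b)$.

\begin{corollary}\label{cor:pencil}
Let $(a,b)$ be admissible.
\begin{enumerate}
\item We have $\opH_kY_k=\opE_k$ on $\Lambda$, that is, \eqref{eq:pencil} holds.
\item The operator $\hat\opH_k$ maps $\Lambda$ bijectively onto itself, and
$Y_k=\hat\opE_k\hat\opH_k^{-1}$.
\item Assume that $a_lb_j\ne q$ for all $j<l$. If $0\ne f\in\Lambda$ and
$\opE_kf=\zeta_k\opH_kf$ for all $k$, where $\zeta_k\in\C$, then for some $\lambda$ we
have $\zeta_k=q^{-\lambda_k}$ for all $k$, and $f$ is a multiple of $\F_\lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
For generic parameters, (1) follows from Theorem~\ref{thm:contig}. Both sides of
\eqref{eq:pencil} are continuous in admissible $(a,b)$, so it holds in general.

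The parameters $\tau_k^{-1}(a,b)$ are admissible, and for them the constant $Z_k$ is
$\prod_{j<k\le l}(1-a_lb_j)\ne0$. By Theorem~\ref{thm:contig} and Lemma~\ref{lem:basis},
$\hat\opH_k$ takes a basis of $\Lambda$ to a basis, and (2) follows.

In (3), all $Z_k$ are nonzero, so for the same reason each $\opH_k$ is injective on
$\Lambda$. By (1), $Y_kf=\zeta_kf$ for all $k$. The joint spectrum of the $Y_k$ is simple
because $q$ is not a root of unity.
\end{proof}

Now regard $a,b$ as indeterminates, and $\tau_k$ as a substitution acting on the
coefficients of elements of $\C(a,b)\otimes\Lambda$.

\begin{corollary}\label{cor:family}
The operators $\mathbf E_k:=\tau_k^{-1}\circ Z_k^{-1}\opE_k$, $k\in[1,n]$, on
$\C(a,b)\otimes\Lambda$ commute, and
$\mathbf E_k\F_\lambda=q^{-\lambda_1-\dots-\lambda_k}\F_\lambda$.
\end{corollary}
\begin{proof}
By \eqref{eq:contigE}, for $c\in\C(a,b)$ we have
$\mathbf E_k(c\,\F_\lambda)=q^{-\lambda_1-\dots-\lambda_k}\tau_k^{-1}(c)\,\F_\lambda$.
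The substitutions $\tau_k$ commute with each other.
\end{proof}

\section{Classification of eigenoperators}\label{sec:class}

In this section the parameters $(a,b)$ are fixed and admissible, and at least one index
is active.

\subsection{The algebra of eigenoperators}

\begin{theorem}\label{thm:class}
We have
\begin{equation}\label{eq:gens}
\begin{aligned}
\opE_k\F_\lambda&=q^{-\lambda_1-\dots-\lambda_k}\F_\lambda&&\text{for }1\le k\le k_-,\\
\opD_k\F_\lambda&=q^{\lambda_k+\dots+\lambda_n}\F_\lambda&&\text{for }k_+<k\le n.
\end{aligned}
\end{equation}
These operators commute and are algebraically independent, and every eigenoperator is a
polynomial in them.
\end{theorem}

\begin{corollary}\label{cor:hom}
Let $s\ne0$. For the polynomials of \cite{BW}, \cite{BMP}, the algebra of eigenoperators
is $\C[\opE]$. For the polynomials of \cite{MP} with $n\ge2$, it is $\C[\opE_1,\opD_n]$,
that is, it is generated by the two operators found there.
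\end{corollary}
\begin{proof}
We have $(k_-,k_+)=(1,n)$ in the first case, and $(k_-,k_+)=(1,n-1)$ in the second.
\end{proof}

Let us outline the proof of Theorem~\ref{thm:class}. An eigenoperator commutes with the
fractions $\opH_k^{-1}\opE_k$, and this determines its leading term up to the exponent
and a constant. We then restrict the exponent by passing to the walls of the Weyl
chamber, where the problem involves at most two shifts.

\subsection{Fractions of difference operators}

Let $\cA=\C(x)[S_1^{\pm1},\ldots,S_n^{\pm1}]$ be the ring of $q$-difference operators.
Its \emph{monomials} $c(x)S^\kappa$, where $c\ne0$ and
$S^\kappa=S_1^{\kappa_1}\cdots S_n^{\kappa_n}$, are invertible. As an iterated skew
Laurent extension of a field, $\cA$ is a Noetherian domain. Hence it satisfies the Ore
condition: for $A,B\in\cA$, $B\ne0$, there are $C,C'\in\cA$, $C\ne0$, with $CA=C'B$.
Therefore, $\cA$ has a skew field of fractions $\cK=\{B^{-1}A\}$; see \cite{GW}. Put
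\begin{equation*}
y_k=\opH_k^{-1}\opE_k\in\cK .
\end{equation*}
For $t\in(\C^\times)^n$, let $T_t$ be the substitution $x_i\mapsto t_ix_i$, $i\in[1,n]$.

\begin{lemma}\label{lem:faithful}
If a finite sum $\sum_tc_t(x)T_t$ with rational coefficients annihilates $\Lambda$, then
all $c_t$ are zero.
\end{lemma}
\begin{proof}
For $x$ outside finitely many hyperplanes, the points $(t_1x_1,\ldots,t_nx_n)$ with
different $t$ lie in different $\mathfrak S_n$-orbits. A symmetric polynomial can take
arbitrary values on finitely many orbits.
\end{proof}

\begin{lemma}\label{lem:commute}
The elements $y_1,\ldots,y_n$ commute with each other. Every eigenoperator $L$ is
invariant under permutations of the variables and commutes with all $y_k$ in $\cK$.
\end{lemma}
\begin{proof}
The operator $L$ and its conjugate by a permutation agree on $\Lambda$, so they coincide
by Lemma~\ref{lem:faithful}.

Say that a linear map $Y\colon\Lambda\to\Lambda$ has the \emph{symbol} $B^{-1}A\in\cK$ if
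$B\ne0$ and $BY=A$ on $\Lambda$. The symbol is unique. Indeed, if also $B'Y=A'$, choose
nonzero $C,C'$ with $CB=C'B'$. Then $CA=C'A'$ by Lemma~\ref{lem:faithful}, and so
$B^{-1}A=B'^{-1}A'$. The symbol is also multiplicative. If $BY=A$ and $B'Y'=A'$, choose
$C\ne0$ and $C'$ with $CA=C'B'$. Then $CB\,YY'=C'A'$ on $\Lambda$, and
$(CB)^{-1}C'A'=B^{-1}A\,B'^{-1}A'$.

By Corollary~\ref{cor:pencil}, $Y_k$ has the symbol $y_k$, while the restriction of $L$
to $\Lambda$ has the symbol $L$. These maps are diagonal in the same basis, so their
symbols commute.
\end{proof}

\subsection{Initial forms}

For $\xi\in\mathbb R^n$ and $0\ne A=\sum c_\kappa S^\kappa\in\cA$, let $\ini_\xi A$ be the
sum of the nonzero terms of $A$ on which $\langle\xi,\kappa\rangle$ is maximal. Since
$\cA$ is a domain, $\ini_\xi(AB)=\ini_\xi A\cdot\ini_\xi B$. By the Ore condition, the
rule $\ini_\xi(B^{-1}A)=(\ini_\xi B)^{-1}\ini_\xi A$ extends this to a well-defined
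endomorphism of the group $\cK^\times$. In particular, initial forms of commuting
elements commute.

Define the open chamber
\begin{equation*}
\mathcal C=\begin{cases}\{\eta\colon\eta_1>\dots>\eta_n\},&a_n=0;\\
\{\eta\colon\eta_1>\dots>\eta_n>0\},&a_n\ne0.\end{cases}
\end{equation*}
In $\opH_k$, all products of $k-1$ distinct shifts $S_1,\ldots,S_n$ occur with nonzero
coefficients. In $\opE_k$, the same holds for products of $k$ shifts. The other terms of
$\opE_k$ have $0\in J$ and contain $k-1$ shifts, and they vanish if $a_n=0$.
So for $\eta\in\mathcal C$, the initial forms of $\opH_k$ and $\opE_k$ are their terms
with $J=[1,k-1]$ and $J=[1,k]$, respectively. Thus,
\begin{equation*}
z_k:=\ini_\eta y_k=(\text{a nonzero rational function})\cdot S_k
\end{equation*}
does not depend on $\eta\in\mathcal C$. The $z_k$ commute with each other.

\begin{lemma}\label{lem:monomial}
A monomial $c(x)S^\kappa$ commuting with $z_1,\ldots,z_n$ is a constant multiple of
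$z^\kappa=z_1^{\kappa_1}\cdots z_n^{\kappa_n}$.
\end{lemma}
\begin{proof}
The element $c(x)S^\kappa z^{-\kappa}$ is a rational function commuting with every $z_k$.
It is therefore invariant under every $S_k$. As $q$ is not a root of unity, it is constant.
\end{proof}

\subsection{Walls of the chamber}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:wall}
Let $k<n$ be active, and let $L\ne0$ be an eigenoperator. Take $\xi$ with
$\xi_k=\xi_{k+1}$ which satisfies all other inequalities defining $\mathcal C$ between
consecutive coordinates, as well as $\xi_n>0$ if $a_n\ne0$. Assume that the exponents
occurring in $\ini_\xi L$ differ by multiples of $e_k-e_{k+1}$, and let $\kappa$ be the
one with the largest $k$-th coordinate. Then $\kappa_k\ge0\ge\kappa_{k+1}$.
\end{lemma}
\begin{proof}
Put $w_j=\ini_\xi y_j$. These elements commute with each other and with $\ini_\xi L$.
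All of them, and $\ini_\xi L$, are invariant under the transposition $\pi$ of $x_k$ and
$x_{k+1}$. Among the operators $\opH_j,\opE_j$, only $\opE_k$ and $\opH_{k+1}$ have
initial forms which are not monomials. Each of these two forms has two terms, indexed by
\begin{equation*}
J=[1,k]\qquad\text{and}\qquad J'=[1,k-1]\cup\{k+1\}.
\end{equation*}
Hence $w_j=z_j$ for $j\ne k,k+1$, while
\begin{align*}
\sU&:=w_k=(\ini_\xi\opH_k)^{-1}\ini_\xi\opE_k=u_1S_k+u_2S_{k+1},\\
\sV&:=w_{k+1}^{-1}=(\ini_\xi\opE_{k+1})^{-1}\ini_\xi\opH_{k+1}=v_1S_k^{-1}+v_2S_{k+1}^{-1}
\end{align*}
belong to $\cA$, with nonzero $u_1,u_2,v_1,v_2\in\C(x)$. For $\eta\in\mathcal C$ we have
$\ini_\eta w_j=z_j$ for all $j$.

\smallskip\noindent\textbf{Step 1.}
We claim that a $\pi$-invariant element $N\in\C(x)[(S_kS_{k+1}^{-1})^{\pm1}]$ commuting
with all $w_j$ is a polynomial in $\sU\sV$ with constant coefficients. Let $N\ne0$ and
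$\eta\in\mathcal C$. The form $\ini_\eta N$ is a monomial with the exponent
$r(e_k-e_{k+1})$, where $r\ge0$ by $\pi$-invariance. It commutes with all $z_j$, so by
Lemma~\ref{lem:monomial} it is equal to $c\,\ini_\eta(\sU\sV)^r$ for some $c\in\C$.
Subtracting $c(\sU\sV)^r$ and using induction on $r$, we get $N=P(\sU\sV)$ with
$\deg P=r$.

\smallskip\noindent\textbf{Step 2.}
We claim that for all $r\ge0$,
\begin{equation}\label{eq:coprime}
\sU^r\notin\cA\sV\qquad\text{and}\qquad\sV^r\notin\cA\sU .
\end{equation}
For a $k$-element set $M\subseteq[1,n]$, formulas \eqref{eq:H} and \eqref{eq:E} show that
the ratio of the coefficients of $\prod_{j\in M}S_j$ in $\opE_k$ and in $\opH_{k+1}$ is
\begin{equation*}
\rho_M=\frac{\prod_{j\in M}(1-a_k/x_j)}{\prod_{i\in[1,n]\setminus M}(1-b_kx_i/q)}.
\end{equation*}
Therefore,
\begin{equation*}
\frac{\rho_J}{\rho_{J'}}=\frac{\gamma(x_k)}{\gamma(x_{k+1})},\qquad
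\gamma(z)=(1-a_k/z)(1-b_kz/q).
\end{equation*}
Since $k$ is active, $\gamma$ is not constant, and $\rho_J\ne\rho_{J'}$. Thus
$\ini_\xi\opE_k-\rho_{J'}\ini_\xi\opH_{k+1}$ is a monomial. It is invertible and lies in
$\cA\sU+\cA\sV$, so $1=C\sU+C'\sV$ for some $C,C'\in\cA$.

If $\sU^r\in\cA\sV$ with $r\ge1$, then $\sU^{r-1}=C\sU^r+C'\sU^{r-1}\sV$ lies in
$\cA\sV$, too. Descending, we get $1\in\cA\sV$. This is impossible, since for $A\ne0$ and
$\eta\in\mathcal C$ the function $\langle\eta,\cdot\rangle$ takes at least two values on
the exponents of $A\sV$. The second claim in \eqref{eq:coprime} is proven in the same way.

\smallskip\noindent\textbf{Step 3.}
Let
\begin{equation*}
R=\ini_\xi L\cdot\prod_{j\ne k,k+1}z_j^{-\kappa_j},\qquad d=\kappa_k+\kappa_{k+1}.
\end{equation*}
The operator $R\in\cA$ involves only $S_k$ and $S_{k+1}$, and is homogeneous of degree
$d$ in them. It is $\pi$-invariant and commutes with all $w_j$.

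Suppose that $d\ge0$. By Step 1, $R\sV^d=P(\sU\sV)$ with $\deg P=\kappa_k$. Write
$P(\zeta)=\zeta^rP_1(\zeta)$, where $P_1(0)\ne0$. If $r<d$, then cancelling $\sV^r$ on
the right gives $R\sV^{d-r}=\sU^rP_1(\sU\sV)$. This implies $\sU^r\in\cA\sV$, contrary
to \eqref{eq:coprime}. Hence $\kappa_k\ge r\ge d\ge0$, and $\kappa_{k+1}=d-\kappa_k\le0$.

Suppose that $d<0$. Then $R\sU^{-d}=P(\sU\sV)$ with $\deg P=-\kappa_{k+1}$. The same
argument with $\sU$ and $\sV$ exchanged gives $-\kappa_{k+1}\ge-d>0$, and so
$\kappa_k=d-\kappa_{k+1}\ge0$.
\end{proof}

For the last index the argument is shorter.

\begin{lemma}\label{lem:lastwall}
Let $a_n\ne0$ and $\xi_1>\dots>\xi_n=0$. If $L\ne0$ is an eigenoperator, then all
exponents $\kappa$ occurring in $\ini_\xi L$ have $\kappa_n\ge0$.
\end{lemma}
\begin{proof}
The form $\ini_\xi\opH_n$ is the term with $J=[1,n-1]$, and it commutes with $x_n$.
The form $\ini_\xi\opE_n$ consists of the terms with $J=[1,n]$ and $J=[0,n-1]$, the
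latter being $(a_n/x_n)\ini_\xi\opH_n$. Hence $\ini_{-e_n}\ini_\xi y_n=a_n/x_n$.
By Lemma~\ref{lem:commute}, $\ini_{-e_n}\ini_\xi L$ commutes with $x_n$. This means that
the smallest power of $S_n$ in $\ini_\xi L$ is zero.
\end{proof}

Convexity carries these inequalities from the walls into the chamber.

\begin{lemma}\label{lem:cone}
Let $\eta\in\mathcal C$ have coordinates linearly independent over $\mathbb Q$, let
$L\ne0$ be an eigenoperator, and let $\kappa$ be the exponent of the monomial
$\ini_\eta L$. Then $\kappa_1\ge\dots\ge\kappa_n$, and
\begin{equation*}
\kappa_j\ge0\quad\text{for }j\le k_+,\qquad\kappa_j\le0\quad\text{for }j>k_-.
\end{equation*}
\end{lemma}
\begin{proof}
The set of exponents of $L$ is invariant under permutations, so $\kappa$ is weakly
decreasing. It suffices to show that $\kappa_k\ge0$ for every active $k$, and that
$\kappa_{k+1}\le0$ for every active $k<n$.

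Let $k<n$ be active, and $t=\eta_k-\eta_{k+1}>0$. The vector $\xi=\eta-te_k$ satisfies the
assumptions of Lemma~\ref{lem:wall}, because its distinct coordinates are linearly
independent over $\mathbb Q$. Let $\kappa'$ be the exponent provided by that lemma.
Subtracting $\langle\xi,\kappa\rangle\le\langle\xi,\kappa'\rangle$ from
$\langle\eta,\kappa\rangle\ge\langle\eta,\kappa'\rangle$, we get
$\kappa_k\ge\kappa'_k\ge0$. Taking $\xi=\eta+te_{k+1}$ instead gives
$\kappa_{k+1}\le\kappa'_{k+1}\le0$ in the same way. If $n$ is active, take
$\xi=\eta-\eta_ne_n$ and use Lemma~\ref{lem:lastwall} to get $\kappa_n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For $k\le k_-$ we have $\tau_k(a,b)=(a,b)$ and $Z_k=1$, so the first line of
\eqref{eq:gens} is \eqref{eq:contigE}. For $k>k_+$ we have $a_k=\dots=a_n=0$, so again
$Z_k=1$. Moreover, $\tau_k(a,b)$ coincides with $(qa,b/q)$ except possibly in the entry
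$b_n$, on which $\F_\lambda$ does not depend. The second line of \eqref{eq:gens} now
follows from \eqref{eq:contigH} and \eqref{eq:scale}. These operators commute by
Lemma~\ref{lem:faithful}.

Fix $\eta\in\mathcal C$ with coordinates linearly independent over $\mathbb Q$. If
$a_n=0$, then $k_-<n$, and we require in addition that $\eta_{k_-}>0>\eta_{k_-+1}$.
The leading exponents of the operators \eqref{eq:gens} are
\begin{equation}\label{eq:rays}
e_1+\dots+e_k\quad(k\le k_-),\qquad -(e_k+\dots+e_n)\quad(k>k_+).
\end{equation}
They are linearly independent, so the operators are algebraically independent. Let
$\Gamma$ be the set of nonnegative integer combinations of the vectors \eqref{eq:rays}.
By our choice, $\langle\eta,\cdot\rangle$ is positive on each of these vectors. Hence it
takes only finitely many values on $\Gamma$ below any given bound.

Let $L\ne0$ be an eigenoperator with the leading exponent $\kappa$. The conditions in
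Lemma~\ref{lem:cone} say precisely that $\kappa\in\Gamma$. So some product $Q$ of the
operators \eqref{eq:gens} has the same leading exponent. By Lemmas~\ref{lem:commute}
and~\ref{lem:monomial}, both $\ini_\eta L$ and $\ini_\eta Q$ are constant multiples of
$z^\kappa$. For a suitable $c\in\C$, the eigenoperator $L-cQ$ is therefore zero or has a
leading exponent with a strictly smaller value of $\langle\eta,\cdot\rangle$. After
finitely many such subtractions we reach zero.
\end{proof}

\subsection{Arbitrary dilations}

In the setting of \cite{BMP}, shifts by numbers other than powers of $q$ give nothing new.

\begin{proposition}\label{prop:dil}
Let $a_l=b_l=-s\ne0$ for all $l$. If a finite sum $L=\sum_tc_t(x)T_t$,
$t\in(\C^\times)^n$, with rational coefficients is diagonal in the $\F_\lambda$, then $L$
is a polynomial in $\opE$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:faithful}, $L$ commutes with $\opE$. Group the terms of $L$ according to
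the class of $t$ modulo $(q^{\Z})^n$. Each group has the form $AT_t$ with $A\in\cA$, and
commutes with $\opE$ separately. Assume that $A\ne0$, and fix $j\in[1,n]$. Choose $\xi$
with coordinates linearly independent over $\mathbb Q$, such that $\xi_j$ is positive and
is the largest of them. Changing $t$ within its class, we may assume that $\ini_\xi A$ is
a function $c(x)$. We also have $\ini_\xi\opE=\epsilon(x)S_j$, where
\begin{equation*}
\epsilon(x)=\frac{(x_j+s)^n}{x_j\prod_{i\in[1,n]\setminus\{j\}}(x_j-x_i)}.
\end{equation*}
Comparing the leading terms of $AT_t\opE$ and $\opE AT_t$, we get
$c\cdot T_t(\epsilon)=\epsilon\cdot S_j(c)$.

Add up the orders of vanishing of each side along all hyperplanes $x_j=-sq^r$, $r\in\Z$.
The contributions of $c$ and $S_j(c)$ are equal. The function $\epsilon$ contributes $n$,
while $T_t(\epsilon)$ contributes $0$ unless $t_j\in q^{\Z}$. So $t_j\in q^{\Z}$ for all
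$j$. Thus $L\in\cA$, and Corollary~\ref{cor:hom} applies.
\end{proof}

\section{Equations for spin Hall-Littlewood functions}\label{sec:sHL}

Here we transfer \eqref{eq:pencil} to the sHL side. For a symmetric function $f$ of
$U=\{u_1,\ldots,u_m\}$, consider the sum
\begin{equation}\label{eq:dualop}
\sum_{\substack{K\subseteq V\\|K|=|V|-m}}\ \prod_{v\in K}
\frac{\prod_{i=1}^m(v-u_i/q)}{\prod_{l<k}(1-a_lv)\prod_{w\in V\setminus K}(v-w)}\
f(V\setminus K).
\end{equation}
Denote it by $\opH_k^*f$ if $V=U\cup\{b_1,\ldots,b_{k-1}\}$, and by $\opE_k^*f$ if
$V=U\cup\{0,b_1,\ldots,b_{k-1}\}$.

\begin{theorem}\label{thm:sHL}
For generic $(a,b)$, $k\in[1,n]$, and every $\mu$ with $\ell(\mu)\le m$, $\mu_1\le n$,
we have
\begin{equation}\label{eq:sHLpencil}
\opE_k^*\,\mathsf F_\mu=q^{-\mu_k'}\,\opH_k^*\,\mathsf F_\mu .
\end{equation}
\end{theorem}
\begin{proof}
Put $A(v)=\prod_{l=1}^n(1-a_lv)$. The left-hand side of \eqref{eq:cauchy} is
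$\Pi=\Omega_U/\prod_{u\in U}A(u)$. Apply Lemma~\ref{lem:kernel} with the parameters
$\tau_k^{-1}(a,b)$, and substitute
$\Omega_{V\setminus K}=\Pi(V\setminus K)\prod_{v\in V}A(v)/\prod_{v\in K}A(v)$.
Since $A(0)=1$, we obtain
\begin{equation*}
\hat\opH_k\Pi=c\,\opH_k^*\Pi,\qquad\hat\opE_k\Pi=c\,\opE_k^*\Pi,\qquad
c=\prod_{l<k}A(b_l)\ne0,
\end{equation*}
where the operators on the left act in $x$, and those on the right in $u$.
By Corollary~\ref{cor:pencil}(2), $\opE_k^*\Pi=Y_k\opH_k^*\Pi$. It remains to expand $\Pi$
by \eqref{eq:cauchy} and compare the coefficients of $\F_{\mu'}$.
\end{proof}

\begin{remark}
For $k=1$ we have $\opH_1^*=Id$ and
\begin{equation*}
\opE_1^*=q^{-m}\biggl(Id+(q-1)\sum_{i=1}^m\prod_{j\ne i}\frac{qu_i-u_j}{u_i-u_j}\,
T_{0,u_i}\biggr),
\end{equation*}
where $T_{0,u_i}$ sets $u_i$ to zero. So \eqref{eq:sHLpencil} becomes the first order
case of \cite[Theorem 1.1]{BMP}. For any $k$, the sum \eqref{eq:dualop} is an
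antisymmetrization in the elements of $V$ divided by their Vandermonde determinant.
It therefore has a limit when some of the $b_l$ collide, provided that $a_lb_j\ne1$ for
all $j,l$. In this way \eqref{eq:sHLpencil} extends to the homogeneous functions of
\cite{BMP}, for which it involves derivatives of $\mathsf F_\mu$ when $k\ge3$.
\end{remark}

\begin{thebibliography}{BMP21}

\bibitem[Bor17]{Bor} A.~Borodin, \emph{On a family of symmetric rational functions},
Adv. Math. 306 (2017), 973--1018.

\bibitem[BC14]{BC} A.~Borodin and I.~Corwin, \emph{Macdonald processes},
Probab. Theory Related Fields 158 (2014), 225--400.

\bibitem[BK24]{BK} A.~Borodin and S.~Korotkikh, \emph{Inhomogeneous spin $q$-Whittaker
polynomials}, Ann. Fac. Sci. Toulouse Math. 33 (2024), 1--68. arXiv:2104.01415.

\bibitem[BW21]{BW} A.~Borodin and M.~Wheeler, \emph{Spin $q$-Whittaker polynomials},
Adv. Math. 376 (2021). arXiv:1701.06292.

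\bibitem[BMP21]{BMP} A.~Bufetov, M.~Mucciconi, and L.~Petrov, \emph{Yang-Baxter random
fields and stochastic vertex models}, Adv. Math. 388 (2021). arXiv:1905.06815.

\bibitem[BCh23]{BCh} J.~L.~Burchnall and T.~W.~Chaundy, \emph{Commutative ordinary
differential operators}, Proc. London Math. Soc. (2) 21 (1923), 420--440.

\bibitem[GK26]{GK} S.~Gavrilova and S.~Korotkikh, \emph{Reflection equations and
Littlewood identities for spin Hall-Littlewood and $q$-Whittaker functions},
arXiv:2610.36644.

\bibitem[GW04]{GW} K.~R.~Goodearl and R.~B.~Warfield, \emph{An Introduction to
Noncommutative Noetherian Rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem[KN03]{KN} Y.~Kajihara and M.~Noumi, \emph{Multiple elliptic hypergeometric
series. An approach from the Cauchy determinant}, Indag. Math. 14 (2003), 395--421.
arXiv:math/0306219.

\bibitem[KS96]{KS} F.~Knop and S.~Sahi, \emph{Difference equations and symmetric
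polynomials defined by their zeros}, Int. Math. Res. Not. (1996), 473--486.
arXiv:q-alg/9610017.

\bibitem[Kor24]{Kor} S.~Korotkikh, \emph{Representation theoretic interpretation and
interpolation properties of inhomogeneous spin $q$-Whittaker polynomials},
Selecta Math. 30 (2024). arXiv:2204.06166.

\bibitem[KSV17]{KSV} T.~Krick, A.~Szanto, and M.~Valdettaro, \emph{Symmetric
interpolation, Exchange Lemma and Sylvester sums}, Comm. Algebra 45 (2017).
arXiv:1503.00607.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem[Muc25]{Muc} M.~Mucciconi, \emph{Orthogonality of spin $q$-Whittaker
polynomials}, arXiv:2502.00478.

\bibitem[MP22]{MP} M.~Mucciconi and L.~Petrov, \emph{Spin $q$-Whittaker polynomials and
deformed quantum Toda}, Comm. Math. Phys. 389 (2022). arXiv:2003.14260.

\bibitem[Oko98]{Oko} A.~Okounkov, \emph{$BC$-type interpolation Macdonald polynomials and
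binomial formula for Koornwinder polynomials}, Transform. Groups 3 (1998), 181--207.

\bibitem[Rai05]{Rai} E.~M.~Rains, \emph{$BC_n$-symmetric polynomials},
Transform. Groups 10 (2005), 63--132. arXiv:math/0112035.

\end{thebibliography}

\end{document}
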